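\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cv}{\check v}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}

\title{Self-Gravitating Relativistic Fluids:\\ The Phase Boundary at an Arbitrary Null Point\\ of the Transition from Hard to Soft}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{The Null Points of the Transition from Hard to Soft}

In \cite{I} Christodoulou proposed a model for the collapse of degenerate stellar cores: a self-gravitating perfect fluid with pressure $p=\max\{\rho-1,0\}$. In the soft phase, $\rho<1$, the fluid is dust. In the hard phase, $\rho>1$, it is described by a solution $\phi$ of the wave equation, with $\sigma^2:=-g^{ab}\p_a\phi\,\p_b\phi=\rho+p$ and velocity $U=-\nabla\phi/\sigma$. Under spherical symmetry the phase boundary is a curve in the two-dimensional quotient manifold, and its timelike parts are shocks. The continuation of these shocks is the subject of \cite{II}. Their formation at the null end point of a spacelike transition from soft to hard is the subject of \cite{III}.

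Christodoulou and Lisibach \cite{CL} considered the null end point $N$ of a spacelike transition $\Sigma$ from hard to soft. They attach to $N$ three numbers $k\ge0$, $j\ge0$, $l\ge-1$, recalled below, and assume $k>0$, $j>0$, which amounts to $l>-1$. They observe that for $l<1$ the fluid returns to the hard phase along a spacelike curve, and they set the value $l=1$ aside. For $l>1$ they prove that a unique shock issues from $N$, the shock curve and the functions $r$, $\phi$ being of class $C^1$ (Theorems 2.1 and 4.1 of \cite{CL}). We know of no later improvement. A related formation problem for charged null dust is treated in \cite{Bi}.

The present paper removes all of these genericity assumptions. We show that for smooth data the solution extends to a full neighborhood of \emph{every} boundary null point (Theorem \ref{thmE}), and that the extension is unique (Theorem \ref{thmU}). No condition of finite order is imposed, and $N$ may be a critical point of $\sigma$. In this generality the phase boundary is a Lipschitz curve, and the construction allows infinitely many shocks to form and to terminate near $N$. We also show that the shock of \cite{CL} and the solution behind it are $C^\infty$ up to and including $N$, and that the same holds for the shocks which start at the speed of light when $l=1$ (Theorem \ref{thmS}). The results are local and spherically symmetric. Uniqueness is proved in the class described at the end of this section, not among all weak solutions.

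The argument does not use the continuation theory of \cite{II}. It rests on the observation that the difference between a null derivative of $r^2$ in the actual solution and in the soft solution solves a reflection problem along each null curve of the other family. That problem is solved by Skorokhod's formula \cite{Sk}, which here locates all shocks at once, as the Lax--Oleinik formula \cite{Lax} does for a scalar conservation law. Smoothness is obtained from the implicit function theorem with a scaling parameter, a device going back to Angenent \cite{An}. The expansion \eqref{rho} below is that of \cite{CL}, and Lemma \ref{barrier} is a version of their computation with the barrier function of \cite{III}. We derive both again, because we may not divide by the quantities assumed there to be nonzero.

\medskip
Let a smooth solution of the hard phase equations, the \emph{prior solution}, be given near a point $N$ with $r(N)>0$. Take null coordinates $\bar u,\bar v$ vanishing at $N$, with $U=\p_{\bar u}+\p_{\bar v}$ at $N$. We assume that $\sigma=1$ on a curve
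\[
\Sigma:\quad \bar v=h(\bar u),\quad \bar u\le0,\qquad h\in C^\infty,\quad h(0)=h'(0)=0,\quad h'<0\ \text{ for }\bar u<0,
\]
and that $\sigma\ge1$ on and to the past of $\Sigma\cup C^{*-}$, where $C^{*-}=\{\bar v=0,\ \bar u\ge0\}$. This is what it means for $N$ to be a boundary null point, and nothing more is assumed. In particular no sign is prescribed for any derivative of $r$, so inner and outer null points are both covered. As in \cite{CL} we put, at $N$,
\begin{equation}
k=h''(0),\qquad j=-\p_{\bar v}\sigma^2,\qquad i=kj,\qquad i_0=\pi+\frac{3(Ur)^2}{2r^2},\qquad l=\frac{2i}{i_0}-1 .
\end{equation}

The geodesics issuing from $\Sigma$ with velocity $U$ define coordinates in which the prior metric reads $-d\tau^2+e^{2\omega}d\chi^2$, with $\tau=\phi$ on $\Sigma$. In these coordinates the evolution equations for dust are ordinary differential equations in $\tau$. We solve them, in both time directions, with $\rho=1$ and the prior values of $r,r_\tau,\omega,\omega_\tau$ on $\Sigma$. The two energy tensors agree on $\Sigma$, hence so do the $2$-jets of $r$ and $\omega$. The remaining Einstein equations therefore hold on $\Sigma$, and everywhere by the Bianchi identities. This is the \emph{soft solution} of \cite{CL}, and we mark it by a subscript $s$. It is smooth up to the flow line through $N$. If $i>0$, then $\Sigma$ extends past $N$ as a smooth level curve of $\sigma$, and the same construction defines the soft solution in a full neighborhood of $N$.

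\begin{proposition}\label{data}
Let $Z$ be tangent to $\Sigma$ and let $V$ be a unit vector orthogonal to $U$. Then
\begin{gather}
d\rho_s=\frac{g(Z,Z)}{2g(Z,V)^2}\,d\sigma^2\qquad\text{along }\Sigma,\label{drho}\\
\rho_s=1+2\bar v\,\big(i\bar u+(i_0-i)\bar v\big)+O(|\bar u|^3+|\bar v|^3).\label{rho}
\end{gather}
If $i>0$, consider in each of the two solutions the null geodesic from $N$ with initial tangent $\p_{\bar u}$, with affine parameter $\lambda$ and tangent $\Lb$. The two values of $r^2T(\Lb,\Lb)$ differ by $O(\lambda^3)$.
\end{proposition}

\begin{proof}
Write $T-T_s=\varphi\Theta$, where $\varphi$ is a defining function of $\Sigma$. The conservation laws give $\Theta^{ab}\p_b\varphi=0$ on $\Sigma$, so $\Theta=\vartheta Z^\flat\otimes Z^\flat$ there. The trace of $T$ is $-1$ and that of $T_s$ is $-\rho_s$, whence $d\rho_s=\vartheta g(Z,Z)d\varphi$. The timelike eigenvalues give $d\rho-d\rho_s=\vartheta g(Z,U)^2d\varphi$. Adding, we get $\frac12d\sigma^2=d\rho=\vartheta g(Z,V)^2d\varphi$, and \eqref{drho} follows.

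By \eqref{drho}, at $N$ we have $d\rho_s=0$, $\p_{\bar u}^2\rho_s=0$ and $\p_{\bar u}\p_{\bar v}\rho_s=2i$. The dust flow thus has no expansion at $N$, so its principal expansion rates are $Ur/r$, $Ur/r$, $-2Ur/r$. The Raychaudhuri equation gives $UU\rho_s=6(Ur)^2/r^2+4\pi=4i_0$, which proves \eqref{rho}.

The two geodesics stay within $O(\lambda^2)$ of $\Sigma$, so they and their tangents differ by $O(\lambda^3)$. On them $\varphi=O(\lambda^2)$ and $\Theta(\Lb,\Lb)=O(\lambda)$, because $g(Z,\Lb)=0$ at $N$.
\end{proof}

Dividing $1-\rho_s$ by $\varphi$, we see from \eqref{rho} that $1-\rho_s$ is the product of defining functions of $\Sigma$ and of a second smooth curve $\Sigma'$ through $N$, tangent to the line $i\bar u=(i-i_0)\bar v$. At $N$ this curve is timelike if $l>1$, spacelike if $-1<l<1$, and null if $l=\pm1$. In the last case we make no assumption on its causal character near $N$.

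\medskip
We work with a null coordinate $v$ and an affine parameter $\lambda$ along its level curves:
\[
g=-2\,dv\,(d\lambda-F\,dv),\qquad \Lb=\p_\lambda,\qquad L=\p_v+F\p_\lambda .
\]
From now on a prime on a function denotes $\p_\lambda$, and a dot denotes the derivative of a function of one time variable. Note that $(Lf)'=Lf'+F'f'$. The integral curves of $L$ are called \emph{rays}. Put
\[
R=\tfrac12r^2,\qquad P=Lr,\qquad \xi^2=r^2T(\Lb,\Lb),\qquad \eta^2=r^2T(L,L),\qquad\varrho=\rho-p,
\]
with $\xi,\eta>0$, so that $\xi\eta=R(\rho+p)$. The Einstein equations of \cite{I} and the conservation laws read
\begin{align}
r''&=-4\pi\xi^2/r,\label{E1}\\
(rP)'&=4\pi R\varrho-\tfrac12,\label{E2}\\
r^2F''&=1+2r'P-8\pi\xi\eta,\label{E3}\\
LP-F'P&=-4\pi\eta^2/r,\label{E4}\\
(L+2F')\xi^2+R\varrho'&=-2\xi\eta r'/r,\label{C1}\\
(\eta^2)'+RL\varrho&=-2\xi\eta P/r.\label{C2}
\end{align}
In the hard phase $\varrho=1$, $\xi=r\Lb\phi$, $\eta=rL\phi$, and the last two equations become
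\begin{equation}\label{hard}
L\xi+F'\xi=-\eta r'/r,\qquad \eta'=-\xi P/r .
\end{equation}
We write $Y=(r,r',P,F,F',\eta)$. In the hard phase $Y'$ is a smooth function of $Y$ and $\xi$.

We shall use two identities. Regard $P$ as an independent unknown and assume \eqref{E2}, \eqref{E3}, \eqref{C1}. The first two give $rF''+2P'=4\pi r\varrho-8\pi\xi\eta/r$. Together with $(LR)''=(L+2F')R''+F''R'$ this yields
\begin{equation}\label{B1}
e''-2r'(e/r)'=(L+2F')\big(R''-r'^2+4\pi\xi^2\big),\qquad e:=LR-rP .
\end{equation}
If moreover $P=Lr$ and \eqref{C2} holds, then in the same way
\begin{equation}\label{B2}
\big(L(rP)-F'rP-P^2+4\pi\eta^2\big)'=0,
\end{equation}
and the expression in parentheses vanishes exactly when \eqref{E4} holds.

\begin{lemma}\label{barrier}
In the hard phase, $\varsigma=\log\sigma^2$ satisfies
\[
L\varsigma=\mathcal G+\mathcal A(1-e^{-\varsigma}),\qquad \mathcal A=\frac{\eta^2r'}{rR},\qquad \mathcal G=L\log\eta-F'-\frac{2P}r-\mathcal A .
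\]
Here $\mathcal G'$ is a smooth function of $Y,\xi,L\eta$. At a point where $\varsigma=L\varsigma=0$ and $\xi=\eta$, it equals $4\pi+6(Ur)^2/r^2$.
\end{lemma}

\begin{proof}
The equation follows from $\xi=Re^\varsigma/\eta$ and \eqref{hard}. To compute $\mathcal G'$ we use $(\log\eta)'=-\xi P/(r\eta)$, and eliminate $L\xi$ and $LP$ by \eqref{hard} and \eqref{E4}. At a point as in the statement this gives
\[
(L\log\eta)'=2\pi+\frac{3P^2+2r'P}{r^2},\qquad -\mathcal A'=2\pi+\frac{3r'^2+2r'P}{r^2},\qquad -F''-2\Big(\frac Pr\Big)'=\frac{2r'P}{r^2}.
\]
The sum is $4\pi+3(P+r')^2/r^2$, and $Ur=(P+r')/\sqrt2$.
\end{proof}

In the soft solution we choose $v$ with level curves transversal to $\Sigma'$, we take $\lambda=0$ on $\Sigma'$, and we normalize $v=0$ and $\xi_s=\eta_s$ at $N$. Then $\Sigma'$ is spacelike, null or timelike at $(0,v)$ according as $F_s(0,v)$ is positive, zero or negative. Put
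\[
X=R_s(1-\rho_s).
\]

\emph{Case A: $i>0$.} The level curves of $v$ are parallel to $C^{*-}$, which is the half-line $v=0$, $\lambda\ge0$. By \eqref{rho}, with a constant $c_0>0$ and a smooth error term,
\begin{equation}\label{XA}
X=-\lambda\big(c_0v+O(\lambda^2+v^2)\big),\qquad F_0:=F_s(N)=\frac{1-l}{1+l}>-1 .
\end{equation}

\emph{Case B: $i=0$.} Now $\Sigma'$ is tangent to $\Sigma$, and the level curves of $v$ belong to the other null family. The curve $\Sigma$ is a graph $\lambda=-a(v)$, $v\le0$, and $C^{*-}$ is the ray issuing from $N$. With $w=\lambda+a$ and a smooth function $c_0>0$,
\begin{equation}\label{XB}
X=-c_0\lambda w,\qquad F_s(N)=0,\qquad L_sw=\nu(v)+O(w).
\end{equation}
Here $\nu(0)=0$, and $\nu>0$ for $v<0$ because $\Sigma$ is spacelike. Let $j(v)=-(\sigma^2)'$ along $\Sigma$. Taking $Z=L-\nu\Lb$ in \eqref{drho}, we find that $a$ is $j(v)\nu(v)$ times a smooth positive function. Either $j(0)>0$, or else $d\sigma=0$ at $N$, in which case Lemma \ref{barrier} gives $dj/dv=-4i_0$ at $v=0$. In both cases $j(v)\ge c|v|$. Since $i=0$, we also have $j(v)\nu(v)=O(v^2)$. Hence
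\begin{equation}\label{aB}
0<c|v|\nu\le a\le Cv^2\quad(v<0),\qquad F_s(0,v)=\nu-\dot a+O(a).
\end{equation}
In particular there are $v<0$ arbitrarily close to $0$ with $F_s(0,v)\ge0$. Otherwise $\dot a\ge-Ca$ near $0$, which is incompatible with $a(0)=0$.

\medskip
The coordinates $v,\lambda$ continue into the hard phase by their definition. Let the phase boundary be a graph $\B:\lambda=b(v)$, with the soft solution below it. We denote limits on $\B$ from above by a star, and set
\[
z=\dot b-F_s(b,v),\qquad q=\xi^2-\xi_s^2 .
\]
Then \eqref{C1} and \eqref{C2} contain the jump conditions
\begin{equation}\label{jump}
z\,q_*=X,\qquad \eta_*^2-\eta_s^2=zX .
\end{equation}
The curve $\B$ is timelike where $z>0$. Its velocity relative to the soft flow lines is $\beta=(\eta_s-z\xi_s)/(\eta_s+z\xi_s)$, counted positive towards the soft phase. We can now state the problem.

\medskip
\textit{Find a Lipschitz function $b\le0$ with $b(0)=0$, defined for small $v\ge0$ in Case A and for small $v\le0$ in Case B, such that $\B\setminus N$ lies strictly to the future of $\Sigma$ and $z\ge0$ almost everywhere on $\{b<0\}$. Find a solution of \eqref{E1}--\eqref{C2} in the sense of distributions, near $N$ and to the future of $\Sigma\cup C^{*-}$, with $r,r',P$ Lipschitz and $\xi,\eta,F,F',F''$ bounded. It is to coincide with the soft solution between $\Sigma$ and $\B$, to satisfy $\varrho=1$ and $\sigma\ge1$ elsewhere, and to take the data of the prior solution on $C^{*-}$.}

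\medskip
In double null coordinates such a solution has a Lipschitz metric with bounded curvature, and $r\in C^{1,1}$. Apart from $\B$ being nonspacelike where the density jumps, nothing is required of its direction at $N$.

\section{Existence}

Let $\e$ be small and $\delta=\sqrt\e$. The positive constants $c,C$ depend only on the prior solution and on $\Sigma$. In Case A we put
\begin{gather*}
v_0=0,\qquad M=4+4|F_0|,\qquad a=Mv,\qquad w=\lambda+2a,\qquad\Phi=\delta(\lambda-a)_+^3,\\
\D=\{0\le v\le\e,\ -a\le\lambda\le M(3\e-v)\}.
\end{gather*}
In Case B we choose $\e$ with $F_s(0,-\e)\ge0$ and put
\[
v_0=-\e,\qquad\Phi=0,\qquad \D=\{v_0\le v\le0,\ -a\le\lambda\le\e-v\}.
\]
The region $v>0$ of Case B is added at the end. In both cases we have on $\D$
\begin{equation}\label{Xb}
w\le C\e,\qquad |X|\le Cw|\lambda|,\qquad |X'|\le C(w+a),\qquad |L_sX|\le C(w+|\lambda|).
\end{equation}

Our unknowns are $b$ and
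\begin{equation}\label{unk}
\theta=\xi-\xi_s,\qquad W=\Phi+\frac{R_s'-R'}{4\pi}.
\end{equation}
The term $\Phi$ serves only to keep $W$ positive near $C^{*-}$. Let $\theta_0,W_0$ be the initial values on $v=v_0$. In Case A they come from the prior solution. By Proposition \ref{data} and \eqref{E1},
\begin{equation}\label{init}
\theta_0=O(\lambda^3),\qquad W_0(0)=0,\qquad W_0'=3\delta\lambda^2+O(\lambda^3)\ge0\qquad(\lambda\ge0).
\end{equation}
In Case B we take $\theta_0=W_0=0$. These auxiliary data have no influence near $N$, as will be seen in Section \ref{secU}.

A \emph{state} is a triple $(b,\theta,W)$ of Borel functions, with $W$ Lipschitz in $\lambda$, such that
\[
|b|\le a,\qquad b(v_0)=0,\qquad \theta=W=0\ \text{ for }\lambda\le b(v),\qquad |\theta|\le\delta w,\qquad |W'|\le\delta w .
\]
We also fix a Borel function $\psi(v)$ with $0\le\psi\le\delta$. It prescribes the jump of $\eta$ and will be determined by a second iteration.

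Given a state, we define $\xi$ and $R$ by \eqref{unk}, with $R=R_s$ for $\lambda\le b$. For $\lambda\le b$ we put $P=P_s$, $F=F_s$ and $\eta=\eta_s+w\psi$. We continue $P,F,F',\eta$ continuously to $\lambda>b$ by \eqref{E2} with $\varrho=1$, by \eqref{E3}, and by $\eta'=-\xi P/r$. The term $w\psi$ below $\B$ is there to make $\eta$ Lipschitz in $\lambda$, and is dropped from the final solution. Subtracting the equations of the soft solution, we obtain for $\lambda>b$
\begin{equation}\label{etap}
(rP-r_sP_s)'=4\pi(R-R_s+X),\qquad \eta'-\eta_s'=-\frac{L_sX}{2\eta_s}+O(\delta w),
\end{equation}
and therefore
\begin{equation}\label{slice}
\begin{gathered}
|R-R_s|+|R'-R_s'|+|P-P_s|+|F-F_s|+|F'-F_s'|\le C\delta w(\lambda-b)_+,\\
|\eta-\eta_s|+|F''-F_s''|\le C\delta w .
\end{gathered}
\end{equation}

In the hard phase, the equation $(LR)'=(rP)'$ and the first of \eqref{hard} take the form
\[
LW=S,\qquad L\theta+F'\theta=\kappa,
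\]
where $S=-X+\mathcal N$ and
\[
\mathcal N=R_s-R+\frac{((F-F_s)R_s')'}{4\pi}-F'(W-\Phi)+L\Phi,\qquad \kappa=-\frac{\eta r'}r-L\xi_s-F'\xi_s .
\]
These formulas define $S$ and $\kappa$ on $\D$ for every state. We have $\mathcal N=0$ for $\lambda\le b$, and by \eqref{slice} and \eqref{C1} for the soft solution,
\begin{equation}\label{Sk}
|\mathcal N'|\le C\delta w,\qquad \kappa=-\frac{X'}{2\xi_s}+O(\delta w),\qquad|\kappa'|\le C,\qquad |S'|+|\kappa|\le C(w+a).
\end{equation}
In particular, for $|\lambda|\le a$ in Case A and everywhere in Case B,
\begin{equation}\label{sign}
S=w\big(\mathsf c\,\lambda+O(\delta)(\lambda-b)_+\big),\qquad c\le\mathsf c\le C .
\end{equation}

We extend $F$ and $S$ to $\lambda<-a$, independently of $\lambda$. A ray $\lambda=\gamma(t)$, followed to the past, can leave $\D$ only through $\lambda=-a$, and it then stays in $\lambda\le-a$, where $S\le0$. We label rays by $u=\gamma(v_0)$, so that $u'=1+O(\e)$. Since $Lw\ge-Cw$, the value of $w$ on a ray is at most $C$ times any later value. We use this fact without further mention.

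We now define the new state. Let $\gamma$ be the ray through $(\lambda,v)$, and extend $W_0$ by zero to $\lambda<0$ and to $v>v_0$. Put
\begin{equation}\label{refl}
\tilde W(\lambda,v)=\sup_{v_0\le t_1\le v}\Big\{W_0(\gamma(t_1),t_1)+\int_{t_1}^vS(\gamma(t),t)\,dt\Big\}.
\end{equation}
This function is nonnegative and Lipschitz. Almost everywhere it satisfies $L\tilde W\ge S$, with equality where $\tilde W>0$. If $\tilde W(\lambda,v)>0$, we define the \emph{entry time} $\cv(\lambda,v)$ as the last earlier time at which $\tilde W$ vanishes on $\gamma$, or as $v_0$ if there is none. The supremum is attained at $t_1=\cv$. At such points we put
\begin{equation}\label{theta}
\tilde\theta(\lambda,v)=\mathbf 1_{\cv=v_0}\,E(v_0)\,\theta_0(\gamma(v_0))+\int_{\cv}^vE\,\kappa\,dt,\qquad E(t)=\exp\Big(-\int_t^vF'\Big),
\end{equation}
the integrals being taken along $\gamma$. Elsewhere we put $\tilde\theta=0$. Finally $\tilde b(v_0)=0$, and $\tilde b(v)=\sup\{\lambda:\tilde W(\lambda,v)=0\}$ for $v>v_0$.

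\begin{lemma}\label{comp}
Let $\gamma$ be a ray which lies in $\D$ for $t_1\le t\le v$, with $w>0$ in Case B. Suppose that
\[
G(t):=W_0(\gamma(t_1),t_1)+\int_{t_1}^tS(\gamma)\ge0\qquad(t_1\le t\le v).
\]
Then
\begin{equation}\label{aw}
\int_{t_1}^va\,dt\le C\int_{t_1}^vw(\gamma)\,dt .
\end{equation}
Let $\tilde\gamma=\gamma+\Delta$ be a Lipschitz curve in $\D$ with $\Delta(v)>0$ and $\int_{t_1}^v|\dot\Delta|\le c\,\Delta(v)$. In Case A suppose also that $\tilde\gamma(v)\le a(v)$. Then
\begin{equation}\label{mono}
W_0(\tilde\gamma(t_1),t_1)+\int_{t_1}^vS(\tilde\gamma)\,dt\ \ge\ G(v)+c\,\Delta(v)\int_{t_1}^vw(\tilde\gamma)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
In Case A we have $a\le w$, which gives \eqref{aw}. Between the two curves $w\le Cv$, so $S'\ge c_0t-C\delta v$ at time $t$. Since $\int_{t_1}^vt\,dt\ge v(v-t_1)/2$ and $W_0$ is nondecreasing, \eqref{mono} follows.

In Case B, write $w$ for $w(\gamma(t),t)$. We have $S\le Cw^2$, hence $0\le G(t)\le Cw(t)\int_{t_1}^vw$. Integrating by parts and using $\dot w\ge-Cw$,
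\[
\int\frac Sw=\frac{G(v)}{w(v)}+\int\frac{G\dot w}{w^2}\ge-C\e\int w .
\]
Since $S/w=c_0(w-a)+O(\delta w)$, this proves \eqref{aw}. Next, $(S/w)'\ge c$ by \eqref{XB} and \eqref{Sk}, so that
\[
S(\tilde\gamma)\ge(1+\Delta/w)\,S(\gamma)+c\,\Delta\,w(\tilde\gamma).
\]
The derivative of $\Delta/w$ is at most $(|\dot\Delta|+C\Delta)/w$. A second integration by parts gives
\[
\int\Big(1+\frac\Delta w\Big)\dot G\ \ge\ G(v)-C\int w\ \cdot\int\big(|\dot\Delta|+\Delta\big).
\]
The last term is absorbed if $\e$ and the constant in the hypothesis are small.
\end{proof}

The lemma applies with $t_1=\cv$. Indeed, in Case B \eqref{sign} shows that $w\ge ca>0$ at entry.

\begin{lemma}\label{self}
The triple $(\tilde b,\tilde\theta,\tilde W)$ is a state. For $v>v_0$ we have $\tilde W>0$ exactly when $\lambda>\tilde b(v)$.
\end{lemma}

\begin{proof}
We have $\tilde W=0$ for $\lambda\le-a$. We claim that $\tilde W>0$ for $\lambda>a$ and $v>v_0$. In Case B this holds because $S>0$ there. In Case A the ray through $(\lambda,v)$ stays between $3\lambda/4$ and $5\lambda/4$, and the choice $t_1=0$ gives
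\[
\tilde W\ge\Phi+c\lambda v^2-C\delta\lambda^2v-C\lambda^4 .
\]
If $\lambda\le2a$, the second term dominates. If $\lambda\ge2a$, then $\Phi\ge\delta\lambda^3/8$, while the negative terms are at most $\frac c2\lambda v^2+C\delta^2\lambda^3$. The claim follows.

For $|\lambda|\le a$, inequality \eqref{mono}, with $\tilde\gamma$ a higher ray, shows that $\tilde W$ is strictly increasing in $\lambda$ once it is positive. This proves the second assertion and the bound $|\tilde b|\le a$.

Where $\tilde W>0$, it is touched from below by the expression in \eqref{refl} with $t_1=\cv$ held fixed. By \eqref{init}, \eqref{Sk} and \eqref{aw}, almost everywhere
\begin{equation}\label{upper}
|\tilde W'|+|\tilde\theta|\le CI+C\delta w^2\,\mathbf 1_{\cv=0},\qquad I:=\int_{\cv}^vw(\gamma)\,dt,
\end{equation}
the last term occurring only in Case A. The right side is at most $C\e w\le\delta w$.
\end{proof}

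For two states and two functions $\psi_1,\psi_2$, we denote differences by $\Delta$ and put
\[
D_b=\sup|\Delta b|,\qquad D_1=\sup_\D\frac1w\Big(|\Delta W|+\int_{-a}^\lambda|\Delta\theta|\,d\lambda_1\Big),\qquad D=\delta D_b+D_1,\qquad D_\psi=\int|\Delta\psi|\,dv .
\]
Identifying functions $\theta$ that agree almost everywhere on each slice, the states form a complete space for the metric $D$.

\begin{lemma}\label{contr}
We have $\tilde D_1\le C\e(D+\tilde D_b+D_\psi)$. If $\psi_1=\psi_2$, or if both states are fixed points with $|\dot b_1|,|\dot b_2|\le C$, then also $\tilde D_b\le C(D+D_\psi)$.
\end{lemma}

\begin{proof}
We first change the state, keeping $\psi=\psi_1$, and then change $\psi$. The functions $(rP-r_sP_s)'$ and $F''-F_s''$, which are integrated from $\lambda=b$, are $O(\delta w)$, and $\eta'-\eta_s'$ is $O(\delta)$. A change of $b$ therefore contributes $O(\delta wD_b)$ to $P,F,F'$ and $O(\delta D_b)$ to $\eta$. It follows that
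\begin{equation}\label{diff}
|\Delta S|+|\Delta F|+|\Delta F'|\le CwD+Cw(\lambda-b_2)_+|\Delta\psi|,\qquad |\Delta\kappa|\le CD+Cw|\Delta\psi| .
\end{equation}
In particular the two rays through a given point, and the two labels of that point, differ by at most $C\e(D+D_\psi)$.

Suppose that $\tilde b_1(v)<\lambda<\tilde b_2(v)$. Let $\gamma$ be the ray of the first state through $(\lambda,v)$, with entry time $\cv$. Let $\tilde\gamma$ be the ray of the second state through $(\tilde b_2(v),v)$. Either $\tilde b_2(v)-\lambda\le C\e(D+D_\psi)$, or \eqref{mono} applies to $S_1$. In the latter case, since $\tilde W_2$ vanishes at the end of $\tilde\gamma$,
\[
c\,(\tilde b_2(v)-\lambda)\int_{\cv}^vw(\tilde\gamma)\,dt\le\int_{\cv}^v|\Delta S|(\tilde\gamma)\,dt .
\]
If $\psi_1=\psi_2$, the right side is at most $CD\int w$. For Lipschitz fixed points we have $(\tilde\gamma-b_2)_+\le C(v-t)$ at time $t$, and $w(t)(v-t)\le C\int_t^vw$. The right side is then at most $C(D+D_\psi)\int w$. By symmetry this bounds $\tilde D_b$.

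Where $\tilde W_1>\tilde W_2$ we have $L_1(\tilde W_1-\tilde W_2)\le|\Delta S|+|\Delta F||\tilde W_2'|$. Hence $|\Delta\tilde W|\le C\e w(D+D_\psi)$.

It remains to compare the two expressions \eqref{theta}. Let $y(t)=u(\tilde b(t),t)$. For fixed $t<v$, the set of $\lambda_1$ with $\cv(\lambda_1,v)\le t$ is, up to its end point, the half-line on which $u(\lambda_1,v)>\sup_{(t,v]}y$. The end points of the two half-lines differ by at most $C(\tilde D_b+D+D_\psi)$. If the half-line of one state contains some $\lambda_1\le\lambda$, then $t\ge\cv(\lambda,v)$ for that state. Moreover, $|\kappa|$ on the ray through $(\lambda_1,v)$ is bounded by $C(w+a)$ evaluated on the ray through $(\lambda,v)$. Integrating in $t$ and using \eqref{aw}, we see that the symmetric differences contribute at most $C\e w(\tilde D_b+D+D_\psi)$ to $\int^\lambda|\Delta\tilde\theta|$. By \eqref{diff} and $|\kappa'|\le C$, the intersections contribute at most $C\e w(D+D_\psi)$. The initial terms are estimated in the same way, using \eqref{init}.
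\end{proof}

For fixed $\psi$ we conclude that $\tilde D\le C\delta D$. So there is a unique fixed point, and we drop the tildes. We put $y(v)=u(b(v),v)$. Since $\cv$ is nonincreasing in $\lambda$, formula \eqref{theta} shows that $\theta$ has a limit on $\B$. On $\B$ we give $\cv$ and $I$ their limiting values. We also put
\[
\Lambda=\min\{v-\cv,\,|v|\}.
\]

\begin{proposition}\label{fixed}
At the fixed point $b\le0$ and $|\dot b|\le C$. The equations $P=Lr$, \eqref{E1} and $zq_*=X$ hold almost everywhere. For $\lambda\ge b$, and $\lambda\le a$ in Case A, we have almost everywhere
\begin{equation}\label{qI}
cI\le q\le CI,\qquad w\Lambda\le CI,
\end{equation}
and this includes almost every point of $\B$. At almost every point of $\B$ with $b<0$,
\begin{equation}\label{z1}
0<z\le C,\qquad z^2(v-v_0)\le Cw .
\end{equation}
If at such a point $F_s(0,\cv)\ge0$, then
\begin{equation}\label{z2}
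|b|\le C\Lambda^2,\qquad z\le C\Lambda .
\end{equation}
The condition $F_s(0,\cv)\ge0$ holds whenever $\cv>v_0$, and it always holds in Case B.
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that a ray with $\gamma(t_1)\le b(t_1)$ and $\gamma\le0$ on $[t_1,t_2]$ satisfies $\gamma\le b$ on $[t_1,t_2]$. Otherwise $y_1=\inf_{[t_1,t_2]}y$ is smaller than the label $u_0$ of $\gamma$. On a ray with label $u\in(y_1,u_0)$ we have $\lambda\le-c(u_0-u)$ and $\lambda-b\le C(u-y_1)$. By \eqref{sign}, $S\le0$ on this ray if $u$ is close to $y_1$. Then $W$ remains zero on it, so $y\ge u$ on $[t_1,t_2]$, a contradiction.

Consequently every entry takes place in $\lambda\ge0$. At a point with $b<\lambda<0$ we therefore have $v-\cv\ge c|\lambda|$, and in Case B also $w\ge c\,a(\cv)$.

\emph{Step 2.} By \eqref{mono}, $W'\ge cI$ almost everywhere in the region of \eqref{qI}. By Step 1, $I$ has a positive lower bound on the part above $\B$ of any compact subset of $\{\lambda<0,\ v>v_0\}$.

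Let $v>v_0$ and $b_\infty=\liminf_{t\to v}b(t)$. If $b_\infty<0$, this lower bound and the continuity of $W$ give $W(\lambda,v)>0$ for $\lambda>b_\infty$. So $b(v)\le b_\infty$. If $b_\infty\ge0$, then \eqref{sign} shows that $S>0$ near every point $(\lambda,v)$ with $0<\lambda<a$. So $b(v)\le0$. Hence $b\le0$ and $b$ is lower semicontinuous. It is upper semicontinuous because $\{W=0\}$ is closed, and it is continuous at $v_0$ by Step 1. Since $W$ is Lipschitz, the lower bound for $W'$ also shows that $b$ is locally Lipschitz on the open set $\{b<0\}$.

Entries after $v_0$ thus occur on $\lambda=0$, and by Step 1 they require $F_s(0,\cv)\ge0$. This inequality persists for the limiting entry times on $\B$. In Case B it holds at $v_0$ by our choice of $\e$.

\emph{Step 3.} The equation $LW=S\mathbf 1_{\lambda>b}$ says that $(LR)'=(rP)'$. Integrating from below, we get $P=Lr$. By \eqref{B1}, above $\B$ the function
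\[
d=R''-r'^2+4\pi\xi^2=4\pi\big(q-W'+\Phi'\big)+r_s'^2-r'^2
\]
satisfies $(L+2F')d=0$. Along almost every ray it tends to zero at entry. For $\cv>v_0$ this follows from \eqref{upper}. For $\cv=v_0$ it holds because $W'\to W_0'$ and the data satisfy \eqref{E1}. Hence $d=0$, which is \eqref{E1}.

In the region of \eqref{qI} we have $\Phi=0$ and $W'\le CI$. Therefore $|r'-r_s'|\le CW\le C\e I$, and $d=0$ gives $cI\le q\le CI$.

The bound $w\Lambda\le CI$ is immediate in Case A. In Case B, for $t\in[v-\Lambda,v]$, \eqref{XB} and \eqref{aB} give
\[
w(v)\le Cw(t)+C\int_{v-\Lambda}^v\nu\le Cw(t)+\frac C\Lambda\int_{\cv}^va .
\]
We integrate in $t$ and apply \eqref{aw}.

\emph{Step 4.} On an interval where $b$ is Lipschitz, for almost every $\mu>0$,
\[
\frac d{dv}W(b+\mu,v)=S+(\dot b-F)W'.
\]
As $\mu\to0$ the left side tends weakly to zero, while the right side tends boundedly to $-X+zq_*$. So $zq_*=X$. Where $b<0$, Step 1 and $|b|\le a$ give $|b|\le C\Lambda$. Hence, by \eqref{qI},
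\begin{equation}\label{zb}
0<z\le Cw|b|/I\le C|b|/\Lambda\le C .
\end{equation}
Being continuous, $b$ is therefore Lipschitz on the whole interval, and $zq_*=X$ almost everywhere on it.

\emph{Step 5.} Suppose $F_s(0,\cv)\ge0$. We have $b(\cv)=0$, and on $\{b<0\}$
\[
-\dot b\le-F_s(0,t)+C|b|\le C(t-\cv)+C|b| .
\]
Thus $|b(v)|\le C(v-\cv)^2$. Together with \eqref{aB} in Case B, and with \eqref{zb}, this proves \eqref{z2}.

The second bound in \eqref{z1} is trivial in Case A. In Case B we also have $|F_s(0,t)|\le C|t|$, so that $-\dot b\le C\Lambda$ on $[v-\Lambda,v]$. By \eqref{aw} and \eqref{z2},
\[
I\ge c\int_{\cv}^va\ge c\int_{v-\Lambda}^v|b|\ge c\,b(v)^2/\Lambda .
\]
Therefore $z^2\le Cw^2b^2/I^2\le Cw^2\Lambda/I\le Cw$.
\end{proof}

It remains to impose the second jump condition. Evaluating on $\B$, we put
\[
\tilde\psi=\frac{\sqrt{\eta_s^2+zX}-\eta_s}{w}\quad\text{where }b<0,\qquad\tilde\psi=0\quad\text{where }b=0 .
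\]
Then $0\le\tilde\psi\le C|b|\le\delta$. The function $q_*$ may be discontinuous, because $\cv$ can jump. The next lemma shows that $\tilde\psi$ is nevertheless stable in $L^1$.

\begin{lemma}\label{outer}
We have $\tilde D_\psi\le C\e D_\psi$.
\end{lemma}

\begin{proof}
By Lemma \ref{contr} and Proposition \ref{fixed}, the two fixed points satisfy $D_b+D_1\le CD_\psi$. Let $x=X/w$. For $|\lambda|\le a$ this function is uniformly Lipschitz in $\lambda$, and $\tilde\psi$ is a uniformly Lipschitz function of $b$ and $zx$. If $b_1(v)=0$ or $b_2(v)=0$, then $|\Delta\tilde\psi|\le CD_b$.

Let $\Omega$ be the set of $v$ at which both $b_1$ and $b_2$ are negative. Fix $v\in\Omega$, and suppose that $w_1\le w_2$ on the two boundaries. Since $z=x/(q_*/w)$ and $q_*\le Cw(v-v_0)$,
\[
|\Delta(zx)|\le(z_1+z_2)|\Delta x|+z_1z_2\,|\Delta(q_*/w)|\le CD_b+\frac{z_1z_2}{w_2}\big(|\Delta q_*|+C(v-v_0)D_b\big).
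\]
We compare the expressions \eqref{theta} along the two limiting rays, which are within $CD_\psi$ of each other. By \eqref{diff}, the common time interval contributes at most $C(v-v_0+w_2)D_\psi$. By \eqref{aw}, the interval between $\cv_1$ and $\cv_2$ contributes at most $Cw_2|\cv_1-\cv_2|$. An initial term present for only one of the rays is $O(\gamma(0)^3)$, with $\gamma(0)\le C(|\cv_1-\cv_2|+D_\psi)$, so it obeys the same bounds. Using \eqref{z1} we arrive at
\begin{equation}\label{pt}
|\Delta\tilde\psi|\le CD_\psi+Cz_1z_2|\cv_1-\cv_2|\qquad\text{on }\Omega.
\end{equation}

On $\B$ we have $\cv=\inf\{t:\ y\le y(v)\text{ on }[t,v]\}$. Moreover $\dot y=u'z$ and $|y_1-y_2|\le CD_\psi$. Fix $t>v_0$, and let
\[
\bar y_n(v)=\max_{[t,v]}y_n\quad(n=1,2),\qquad \Omega_t=\{v\in\Omega:\ \cv_1(v)<t<\cv_2(v)\}.
\]
On $\Omega_t$ we have $y_1=\bar y_1$ and $y_2<\bar y_2$. Let $\mathcal I$ be a component of $\{v>t:\ y_2<\bar y_2\}$. On $\mathcal I$ the function $\bar y_2$ is constant, so $\bar y_1$ increases by at most $CD_\psi$. Since $\dot y_1=d\bar y_1/dv$ almost everywhere on $\{y_1=\bar y_1\}$, we get
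\[
\int_{\Omega_t\cap\mathcal I}z_1\,dv\le CD_\psi .
\]
For $v\in\Omega_t\cap\mathcal I$ we have $\cv_2(v)\ge\inf\mathcal I>v_0$, so $z_2\le C|\mathcal I|$ by \eqref{z2}. Summing over the components gives $\int_{\Omega_t}z_1z_2\,dv\le C\e D_\psi$. We integrate in $t$ and add the estimate with the indices exchanged:
\[
\int_\Omega z_1z_2|\cv_1-\cv_2|\,dv\le C\e^2D_\psi .
\]
Together with \eqref{pt} this proves the lemma.
\end{proof}

Thus there is a unique $\psi$ with $\tilde\psi=\psi$. We fix it, and check that the region above $\B$ is a genuine hard phase.

\begin{proposition}\label{genuine}
We have $\sigma>1$ almost everywhere above $\B$, and $0<\beta<1$ almost everywhere on $\{b<0\}$.
\end{proposition}

\begin{proof}
Since $\xi_s\eta_s=R_s-X$,
\begin{equation}\label{press}
R(\sigma^2-1)=\theta\eta+\xi_s(\eta-\eta_s)-X+R_s-R .
\end{equation}

Consider first Case B, and Case A with $F_0\ge0$, so that \eqref{z2} holds wherever $b<0$. We integrate \eqref{etap} from $\B$, where $\eta\ge\eta_s$. By \eqref{Xb}, the part of the integral with $\lambda<0$ is $O(w|b|)$. For $\lambda\ge0$ we have
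\begin{align*}
-X&\ge cw\lambda,&|L_sX|&\le C\e w&&\text{in Case B},\\
-X&=c_0v\lambda+O(w^2\lambda),&-L_sX&=c_0(\lambda+F_0v)+O(w^2)&&\text{in Case A}.
\end{align*}
In both cases \eqref{press} and \eqref{slice} give
\[
R(\sigma^2-1)\ge\theta\eta+cw\lambda_+-Cw|b| .
\]
The value of $\Lambda$ at $(\lambda,v)$ is at least its value on $\B$. So in the region of \eqref{qI} we have $w|b|\le C\e w\Lambda\le C\e I$ and $\theta\eta\ge cI$, and the right side is positive. In Case A with $\lambda>a$, we have $\theta\ge-C\delta w^2$ by \eqref{Sk}, and $|b|\le Cv^2$. There the term $cw\lambda$ dominates. Finally $z=O(\e)$ on $\{b<0\}$, so $0<\beta<1$.

Consider now Case A with $F_0<0$. No entry occurs after $v=0$, so $q=c_0v^2/2+O(\delta w^2)$. Hence $\dot b=F_0-2b/v+O(\delta)$, which gives
\[
b=\tfrac13F_0v+O(\delta v),\qquad z=-\tfrac23F_0+O(\delta).
\]
As $F_0>-1$, we have $0<\beta<1$. Substituting \eqref{jump} and \eqref{etap} into \eqref{press}, we find
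\[
\frac{2R}{c_0}(\sigma^2-1)=\frac12\Big(1+\frac23F_0\Big)^2v^2+\int_b^\lambda\big(\lambda_1+(F_0+2)v\big)\,d\lambda_1+O(\delta w^2)\ge cw^2 .\qedhere
\]
\end{proof}

We can now prove the existence theorem.

\begin{theorem}\label{thmE}
At every boundary null point of a smooth transition from hard to soft, the problem stated at the end of Section 1 has a solution. The phase boundary $\B$ is a Lipschitz curve. It consists of a closed subset of $\Sigma'$ and of at most countably many arcs in the region $\rho_s<1$. These arcs are shocks with $0<\beta<1$ almost everywhere, and the fluid crosses them from the soft into the hard phase.
\end{theorem}

\begin{proof}
We take the fixed point, and set $\eta=\eta_s$, $\varrho=\rho_s$ below $\B$ and $\varrho=1$ above $\B$. Equations \eqref{E1}--\eqref{E3} hold, and $r,r',P$ are Lipschitz. Equations \eqref{hard} hold above $\B$, and both conditions \eqref{jump} hold on $\B$. Hence \eqref{C1} and \eqref{C2} hold in the sense of distributions. Equation \eqref{E4} holds below $\B$, and so everywhere by \eqref{B2}. With Proposition \ref{genuine}, this completes the proof in Case A.

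In Case B we must still fill in the causal future of $N$. For $v\ge0$ we choose the gauge so that $\lambda=F=F'=0$ on $C^{*-}$. The prior solution gives $Y$ on $\lambda=0$. The solution in $\D$ gives $\xi$ on $v=0$; this datum is bounded, is continuous at $N$, and satisfies $\sigma\ge1$. In the coordinates $(u,v)$, with $u=\lambda$ on $v=0$, the equations are
\begin{equation}\label{quad}
\p_uY=\lambda_u\,Y',\qquad\p_v\xi=-F'\xi-\eta r'/r,\qquad\p_v\lambda_u=F'\lambda_u,
\end{equation}
where $Y'$ is a smooth function of $Y$ and $\xi$. Picard iteration gives a unique bounded solution on a small square. The equations $P=Lr$ and \eqref{E4} are propagated from $C^{*-}$ by \eqref{B1} and \eqref{B2}. The functions $r,r',P,\eta$ match across $v=0$, since on both sides they solve the same equations in $\lambda$ with the same values at $N$.

Near $N$, the functions $Y,\xi,L\eta$ are close to the values of the prior solution at $N$, where $\varsigma=L\varsigma=0$. By Lemma \ref{barrier}, $\mathcal G'\ge2i_0$. Let $\varsigma_0(v)\ge0$ be the value of $\varsigma$ on $C^{*-}$. Subtracting the equations for $\varsigma$ and $\varsigma_0$, we obtain
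\[
L(\varsigma-\varsigma_0)\ge2i_0\lambda-C\lambda\varsigma_0-C|\varsigma-\varsigma_0| .
\]
Since $\varsigma_0$ is small and $\varsigma\ge0=\varsigma_0$ on $v=0$, it follows that $\varsigma>\varsigma_0\ge0$ in the interior.
\end{proof}

\section{The Local Form of the Phase Boundary}

When $\Sigma'$ has a definite causal character near $N$, the solution has a simple structure.

\begin{theorem}\label{thmS}
\begin{enumerate}
\item If $\Sigma'$ is nowhere timelike near $N$, then $\B=\Sigma'$ and no shock forms. This is the case if $-1<l<1$. It is also the case if $l=-1$ and $h$ does not vanish to infinite order at $0$.
\item Suppose that $l>1$, or that $l=1$ and $\Sigma'$ is nowhere spacelike near $N$. Then $b$ is $C^\infty$ up to $v=0$, and the hard phase solution is $C^\infty$ in the closed region $\{v\ge0,\ \lambda\ge b(v)\}$ near $N$. If the prior solution is analytic, then so is $b$.
\item Suppose that in Case A we have $F_s(0,v)=-Av^n+O(v^{n+1})$, with $A>0$ and an integer $n\ge0$. Then $\B$ is a single shock, and
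\begin{equation}\label{form}
b=-\frac A{n+3}\,v^{n+1}+O(v^{n+2}),\qquad z=\frac{2A}{n+3}\,v^n+O(v^{n+1}).
\end{equation}
\end{enumerate}
\end{theorem}

If the prior solution and $h$ are analytic, then either the first or the third part applies. For $l>1$ we have $n=0$ and $A=(l-1)/(l+1)$, so that $\beta(0)=(l+5)/(5l+1)$, in agreement with \cite{CL}. By the uniqueness theorem of \cite{CL}, our solution is then theirs, which is therefore smooth. For $l=1$ the shock starts at the speed of light, and $1-\beta=\frac{4A}{n+3}v^n+O(v^{n+1})$.

\begin{proof}
In the first part, $\dot b\ge F_s(b,v)\ge-C|b|$ on $\{b<0\}$, so $b\equiv0$. If $-1<l<1$, then $F_0>0$. If $l=-1$ and $h$ is not flat, then $a$ vanishes to finite order at $0$. So $a=o(-\dot a)$, and $F_s(0,v)>0$ for small $v<0$ by \eqref{aB}.

In the second part we are in Case A with $F_s(0,v)\le0$. Then $z\ge0$ almost everywhere, so $y$ is nondecreasing and $\cv\equiv0$. By \eqref{theta}, $\theta$ is continuous up to $\B$, and $q_*\ge cv^2$. So $z=X/q_*$ is continuous for $v>0$. Put $\Upsilon=Y-Y_s$. From \eqref{Sk}, \eqref{jump} and \eqref{etap} we get $|\theta|+|\Upsilon|\le Cw^2$.

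We change the meaning of $u$. For $0\le v\le u$, let $\lambda(u,v)$ be the position at time $v$ of the ray through $(b(u),u)$, and let $J=\lambda_u$. As functions of $(u,v)$, our unknowns satisfy
\begin{equation}\label{sys}
\begin{aligned}
\theta&=\theta_0(\lambda(u,0))+\int_0^vK\,dt,& z&=\frac{X}{\theta(2\xi_s+\theta)}\Big|_{u=v},& b&=\int_0^v\big(F_s(b,t)+z\big)\,dt,\\
J&=z(u)\,e^{-\int_v^uF'dt},&\lambda&=b(v)+\int_v^uJ\,du_1,&\Upsilon&=\Upsilon_*(v)+\int_v^uJH\,du_1 .
\end{aligned}
\end{equation}
The only nonzero component of $\Upsilon_*$ is $\sqrt{\eta_s^2+zX}-\eta_s$. The functions $K=\kappa-F'\theta$ and $H=Y'-Y_s'$ are smooth functions of $(\lambda,v,\theta,\Upsilon)$ which vanish at the origin, and
\[
K=\frac{c_0v}{2\xi_s(N)}+O(\lambda^2+v^2+|\theta|+|\Upsilon|).
\]

For small $\alpha>0$ we rescale $(u,v)=\alpha(\hat u,\hat v)$ and write
\[
\theta=u^2\hat\theta,\qquad b=v\hat b,\qquad\lambda=u\hat\lambda,\qquad\Upsilon=u^2\hat\Upsilon .
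\]
We regard $\mathcal Z=(\hat\theta,z,\hat b,J,\hat\lambda,\hat\Upsilon)$ as an element of the Banach space of bounded continuous functions on $\{0\le\hat v\le\hat u\le1,\ \hat u>0\}$, or on $(0,1]$ for $z$ and $\hat b$. By Taylor's formula, $K/u$, $H/u$, $\theta_0/u^2$, $\Upsilon_*/u^2$ and $X(b,v)/v^2$ are smooth functions of $\alpha\hat u$, $\hat v/\hat u$ and the values of $\mathcal Z$. The integrals in \eqref{sys} become bounded averaging operators. So \eqref{sys} takes the form $\mathcal Z=\mathcal F(\alpha,\mathcal Z)$. The map $\mathcal F$ is smooth, also at $\alpha=0$, on the open set where $\hat\theta$ has a positive lower bound on the diagonal. It is analytic if the prior solution is.

At $\alpha=0$ the system is triangular. Its first three equations are
\[
\hat\theta=\frac{c_0\hat v^2}{4\xi_s(N)\hat u^2},\qquad z=-2\hat b,\qquad \hat b=F_0+\mathcal Mz,\qquad\text{where }\ \mathcal Mf(\hat v)=\frac1{\hat v}\int_0^{\hat v}f,
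\]
the first having been used to simplify the second. The remaining equations give $J,\hat\lambda,\hat\Upsilon$ in turn, in terms of the preceding unknowns. The operator $1+2\mathcal M$ has the bounded inverse
\[
f\mapsto f-\frac2{\hat v^3}\int_0^{\hat v}t^2f(t)\,dt .
\]
Hence the system at $\alpha=0$ has a unique solution $\mathcal Z_0$, and its linearization there is invertible. The implicit function theorem gives a locally unique smooth branch $\mathcal Z_\alpha$.

The rescalings of our solution are bounded, with $\hat\theta\ge c$ on the diagonal. So they satisfy the system for $\alpha=0$ up to an error $O(\alpha)$. By the triangular structure they converge to $\mathcal Z_0$, and therefore they lie on the branch. Evaluating at $\hat v=1$, we find that
\[
b(\alpha)=\alpha\,\hat b_\alpha(1)
\]
is smooth up to $\alpha=0$, and analytic in the analytic case. The boundary values $Y_*$ are then smooth as well.

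We return to the coordinates $(\lambda,v)$. Suppose that $\xi\in C^N$ in the closed hard region, which is true for $N=0$. The equations in $\lambda$, with smooth data on $\B$, give $Y,Y'\in C^N$. All rays go back to $C^{*-}$ within the closed region. Differentiating the first of \eqref{hard} with respect to $\lambda$ and integrating along the rays, we get $\xi'\in C^N$. That equation then gives $\p_v\xi\in C^N$. By induction the solution is smooth.

Finally, the branch gives $z=-(2+O(v))\,b/v$. Hence $\dot b+(2+O(v))\,b/v=F_s(0,v)$ with $b=O(v)$. Integrating this linear equation proves \eqref{form}.
\end{proof}

\section{Uniqueness}\label{secU}

\begin{theorem}\label{thmU}
At any boundary null point, any two solutions of the problem stated at the end of Section 1 coincide in a neighborhood of $N$.
\end{theorem}

\begin{proof}
We show that a given solution agrees near $N$ with the one constructed in Section 2, for all sufficiently small admissible $\e$. We write $K$ for constants which may depend on the given solution. In Case A let $\D'=\D$. The condition $z\ge0$ on $\{b<0\}$ shows that $b\ge-a$ there. In Case B let
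\[
\D'=\Big\{(\lambda,v)\in\D:\ w\le\int_{v_0}^ve^{-C_1(v-t)}\nu(t)\,dt\Big\},
\]
where $C_1$ is such that $Lw\ge\nu-C_1w$ whenever $|F-F_s|\le w$. This bound on $F$ holds for every state, and for the given solution if $\e$ is small. Then $\D'$ is a neighborhood of $N$ in $\D$, and rays followed to the past remain in $\D'$ until they meet $\Sigma$. Until further notice we work in $\D'$, with $\theta$ and $W$ defined by \eqref{unk}.

\emph{Step 1: the given solution is a state.} By \eqref{C2}, the second of \eqref{jump} holds. So $\psi=(\eta_*-\eta_s)/w$ satisfies $0\le\psi\le K\e$.

Since $y(v)=u(b(v),v)$ is Lipschitz, almost every ray meets $\B$ finitely many times, each time with $z\ne0$. By \eqref{C1}, along such a ray $\xi$ solves \eqref{hard} above $\B$ and jumps according to the first of \eqref{jump}. Where the ray enters the hard phase, $z<0$. For almost every ray this forces $b=0$, hence $X=0$, so $\xi$ does not jump there. Thus $\theta$ is given by \eqref{theta}, with $\cv$ the last time at which the ray meets $\B$. In particular $q_*$ exists.

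The function $Y-Y_s$ is Lipschitz in $\lambda$ and is $O(w)$ on $\B$, so $|Y-Y_s|\le Kw$. Also $-X'\le Cw$ in both cases. It follows that $\kappa\le Kw$ and $|\kappa|\le K$, so that
\[
\theta\le K\e w,\qquad|\theta|\le K\e .
\]
The equations in $\lambda$ now give $|\eta-\eta_s|+|R-R_s|\le K\e w$. From \eqref{press} and $\sigma\ge1$ we deduce $\theta\ge-K\e w$. Then \eqref{E1} gives $|W'|\le K\e w$.

For small $\e$ we have $K\e\le\delta$. Hence $(b,\theta,W)$ is a state on $\D'$, and the given solution is obtained from it and from $\psi$ as in Section 2. In Case B we extend it to a state on $\D$, continuing $\theta$ by zero and $W$ independently of $\lambda$.

\emph{Step 2: this state is a fixed point in $\D'$.} The function $W$ is Lipschitz, vanishes for $\lambda\le b$, and satisfies $LW=S\mathbf 1_{\lambda>b}$. By \eqref{refl}, $W\le\tilde W$.

For almost every $v$ with $b(v)<0$ we have $zq_*=X>0$ and $z\ge0$. So $q_*>0$, and by \eqref{E1}, $W>0$ just above $\B$. If $b(v)=0$, then $S>0$ near each point $(\lambda,v)$ with $0<\lambda<a$, by \eqref{sign} and the continuity of $b$. By Lemma \ref{self}, in either case $\tilde W>0$ above $\B$. Thus $W=0$ almost everywhere on $\{\tilde W=0\}$. On $\{\tilde W>0\}$,
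\[
L(\tilde W-W)=-X\mathbf 1_{\lambda\le b}\le0 .
\]
Therefore $\tilde W\le W$, and so $\tilde W=W$.

In particular $W\ge0$. We may then apply \eqref{mono} to the ray through any point just above $\B$, starting from its last meeting with $\B$ or from $v_0$. This shows that $W>0$ everywhere above $\B$ for $v>v_0$. Consequently $\tilde b=b$ and $\tilde\theta=\theta$ in $\D'$, and by \eqref{jump} also $\tilde\psi=\psi$.

\emph{Step 3.} In Case A the theorem now follows from the uniqueness of the two fixed points.

In Case B, consider the pairs consisting of a state which agrees with the given one in $\D'$, and a function $\psi$ which agrees with the given one at the times when $\B$ lies below the top of $\D'$. The new state in $\D'$ is computed by integrating upwards in $\lambda$ and along rays within $\D'$, and the same is true of $\tilde\psi$ at those times. By Step 2, both iterations therefore preserve this closed set of pairs. So their limit, the solution of Section 2, agrees with the given solution in $\D'$. The two solutions then have the same data for \eqref{quad}, and by Gronwall's inequality they also agree for $v\ge0$ near $N$.
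\end{proof}

\end{document}
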